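\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Congested Assignment up to One's Own Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents of arbitrary weights share $m$ posts, and each has her own trade-off
between the post she gets and its total load. Competitive assignments, and
even Nash equilibria, may not exist. How close can we come?

There is always an assignment where nobody wants to move if she counts her
own weight twice at her destination. The factor two is optimal. The error
does not depend on the weights of other agents, on their number, or on the
number of posts.

We can also give every agent her exact top-$\frac{1}{m}$ guarantee, if the
error is allowed to be $O(\log m)$ times her own weight, or else the largest
weight. Finally, the approximation theorem of Bogomolnaia and Moulin for
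competitive lotteries extends from anonymous to weighted congestion, with the
largest weight as the unit.
\end{abstract}

\section{introduction}

When jobs are sent to servers, or teams to shared offices, participants
differ in how much congestion they can bear and in how much they cause.
Bogomolnaia and Moulin (\cite{BM}) propose two tests of fairness for such
problems. \textit{Top-fairness} gives each agent an allocation in the best
$\frac{1}{m}$-th of her feasible set, and can always be met.
\textit{Competitiveness} treats the load of a post as its price and puts each
agent at a post she likes best at these prices. It often cannot be met.

Their main theorem (Theorem 1 in \cite{BM}\footnote{Numbering refers to the
February 2024 version of \cite{BM}.}) deals with this failure when all agents
have weight one. It rounds a fractional competitive solution to assignments
that are top-fair up to one unit of congestion, and competitive and efficient
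up to $2\delta_i$, where $\delta_i$ is the most that one more unit of
congestion can cost agent $i$. They obtain no such approximation under
weighted congestion, and point to the unbounded ratios between weights as the
obstacle. Indeed, to a light agent the rounding of a single heavy agent is an
enormous error.

\textit{Our results}. The three approximations hold for all weights, and the
unit for each agent is \textit{her own weight}. This follows from an ordinal
existence theorem, for which we find the exact constant. We then make
top-fairness exact at the cost of a logarithmic factor, and show what can and
cannot be kept of efficiency and of the competitive lottery.

\subsection{overview of the paper}

Section 2 recalls the model. We call an assignment
$(\alpha,\beta)$-competitive if no agent prefers another post once we
subtract $\alpha$ times her weight from the load of her post, and add $\beta$
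times her weight to the load of the other.

Our main result is in section 3: such assignments exist in every problem if
and only if $\alpha+\beta\geq 2$ (Theorem 1). The case $\alpha=\beta=1$ gives
the weighted form of the bounds above, with the same constants (Corollary).

In section 4 we require exact top-fairness. It is compatible with
$(0,O(\log m))$-competitiveness, and also with an error equal to the largest
weight (Theorem 2). We do not know if the logarithm can be removed. Exact
efficiency is not compatible with $(0,\beta)$-competitiveness for any $\beta$
(Proposition 1).

Section 5 returns to lotteries. Statements $i)$ to $iv)$ in the theorem of
\cite{BM} carry over to weighted congestion if the unit is the largest weight
(Theorem 3). Here one's own weight is not a possible unit (Example 1).
Section 6 lists two open questions, and the Appendix proves Theorem 2.

\subsection{related literature}

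1) Chen, Guo and Wen (\cite{CGW}) decide in polynomial time whether an
anonymous problem has a competitive assignment. Phan, Tierney and Zhou
(\cite{PTZ}) study a related price equilibrium for crowded schools, where all
students also count equally.

2) A $(0,1)$-competitive assignment is a pure Nash equilibrium of a singleton
congestion game with player-specific payoffs. With equal weights one always
exists (\cite{Mil}, \cite{KLW}), so Theorems 1 and 2 are new only for unequal
weights. In that case Milchtaich (\cite{Mil}) gives an example with no
equilibrium, and Theorem 1 measures exactly how bad such examples can be.

Work on approximate equilibria of weighted games mostly seeks multiplicative
bounds when players share the cost function of each resource: see
\cite{CGGPW} and, recently, \cite{SSZ}. For anonymous games with
player-specific Lipschitz payoffs there are additive bounds, which grow with
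the number of strategies (\cite{AS}, \cite{DP}). We know of no earlier bound
in terms of the deviating agent's weight alone for arbitrary decreasing
preferences.

3) Errors of the size of the largest job are familiar in scheduling
(\cite{ST}) and in stable matching with sizes (\cite{DGI}). Theorem 3 is a
direct application of the rounding in \cite{ST} and \cite{BCKM}. The second
part of Theorem 2 uses an ascending process in the style of \cite{KC} and
\cite{DGI}. The proof of Theorem 1 does not round a fractional solution. It
relies on the substitutability of choices from a menu of contracts, as in
\cite{HM}, and on a counting step in the spirit of Beck and Fiala
(\cite{BF}).

\section{the ordinal model with weighted congestion}

The set $A$ contains $m\geq 2$ posts and the set $N$ contains $n\geq 2$
agents. Agent $i$ has weight $w_i>0$. We write $w_S=\sum_{i\in S}w_i$,
$W=w_N$ and $\overline{w}=\max_i w_i$. An \textit{assignment} is a partition
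$P=(S_a)_{a\in A}$ of $N$, with empty parts allowed. The \textit{load} of
post $a$ is $s_a=w_{S_a}$.

Agent $i$'s preferences over allocations $(a,z)\in A\times[w_i,W]$ are
represented by a function $u_i$, continuous and strictly decreasing in $z$.
We extend it to all real $z$ by
\begin{equation*}
u_i(a,z)=u_i(a,w_i)\ \text{ if }z<w_i,\qquad u_i(a,z)=u_i(a,W)\ \text{ if }z>W.
\end{equation*}
A \textit{problem} is a list $(A,N,u,w)$. Theorems 1 and 2 are ordinal: they
do not depend on the choice of representation.

\paragraph{the canonical guarantee}

Let $g_i$ be the largest utility level such that the set
$\{(a,z)\in A\times[w_i,W]:u_i(a,z)\geq g_i\}$ has total length $W-w_i$. This
set is agent $i$'s \textit{prefix}. It is the union of the intervals
$\{a\}\times[w_i,\lambda_{ia}]$ over a non empty set $B_i$ of posts, and
\begin{equation}
\sum_{a\in B_i}(\lambda_{ia}-w_i)=W-w_i,\qquad
u_i(a,\lambda_{ia})=g_i\ \text{ for all }a\in B_i.  \label{prefix}
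\end{equation}
(The second equality follows from continuity if $\lambda_{ia}<W$, and from
the maximality of $g_i$ otherwise.) The first equality implies, for any
$d\in\mathbb{R}_+^A$,
\begin{equation}
\sum_{a\in A}d_a\leq W-w_i\ \Longrightarrow\ d_x+w_i\leq\lambda_{ix}
\text{ for some }x\in B_i.  \label{room}
\end{equation}

An assignment is \textit{top-}$\frac{1}{m}$\textit{-fair} if $i\in S_a$
implies $a\in B_i$ and $s_a\leq\lambda_{ia}$. Proposition 2 in \cite{BM}
shows that such an assignment exists for any non empty sets $B_i$ and caps
$\lambda_{ia}\geq w_i$ meeting the first equality in (\ref{prefix}).

\paragraph{approximate competitiveness}

We measure each agent's error in multiples of her own weight.\smallskip

\textbf{Definition 1} \textit{Given $\alpha,\beta\geq 0$, an assignment is
$(\alpha,\beta)$-competitive iff}
\begin{equation*}
u_i(a,s_a-\alpha w_i)\geq u_i(x,s_x+\beta w_i)\quad
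\text{for all }a,x\in A\text{ and }i\in S_a.
\end{equation*}

The property gets weaker as $\alpha$ or $\beta$ increases. The case $(0,0)$
is Competitiveness as defined in \cite{BM}. The case $(0,1)$ is Nash
equilibrium when agents choose their posts freely.

\section{competitiveness up to one's own weight}

\textbf{Theorem 1} \textit{Fix $\alpha,\beta\geq 0$.}

\noindent $i)$ \textit{If $\alpha+\beta\geq 2$, every problem has an
$(\alpha,\beta)$-competitive assignment.}

\noindent $ii)$ \textit{If $\alpha+\beta<2$, some problem has none.}\smallskip

To prove existence we keep two assignments side by side. In one, agents use
only the options already promised to them. In the other, they use all the
options not yet refused. The total load is the same in both, and this always
lets us safely settle one more option.\smallskip

\textbf{Proof} \textit{Statement }$i)$ We can assume $\alpha+\beta=2$. The
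function $v_i(a,z)=u_i(a,z-\alpha w_i)$ decreases weakly in $z$, and we want
\begin{equation}
v_i(a,s_a)\geq v_i(x,s_x+2w_i)\quad\text{for all }a,x\in A\text{ and }i\in S_a.
\label{goal}
\end{equation}

An \textit{offer} to agent $i$ at post $a$ is a triple $(i,a,z)$ where
$z=w_S+2w_i$ for some $S\subseteq N$. Its \textit{ceiling} is $z$ and its
\textit{floor} is $z-2w_i$. There are finitely many offers. Each agent ranks
hers by $v_i(a,z)$, with ties broken once and for all.

At any time an offer is \textit{granted}, \textit{denied} or
\textit{pending}. Initially the offers with $z\geq W$ are granted, so that
everyone has a granted offer, and all others are pending. An agent's
\textit{cautious} choice is her best granted offer. Her \textit{hopeful}
choice is her best granted or pending offer. These choices define two
assignments, with loads $c=(c_a)$ and $h=(h_a)$ respectively. We maintain two
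properties at each post $a$, both true initially.

\begin{itemize}
\item[(G)] The ceiling of a granted offer at $a$ is at least $c_a$, and at
least the ceiling of any pending offer at $a$.

\item[(D)] The floor of a denied offer at $a$ is strictly below $h_a$, and at
most the floor of any pending offer at $a$.
\end{itemize}

Suppose some offer is pending. If no offer is pending at post $x$, then
$h_x\leq c_x$: a hopeful choice at $x$ is a granted offer, so it is also its
owner's cautious choice. As $\sum_x h_x=\sum_x c_x=W$, there is a post $a$
that has a pending offer and satisfies $c_a\leq h_a$.

Among the pending offers at $a$, pick one with the highest ceiling $z$, made
to agent $i$, and one with the lowest floor $f$, made to agent $j$. They may
coincide. We have $f\leq z-2w_i$ and $f+2w_j\leq z$, hence
\begin{equation}
z-f\geq w_i+w_j.  \label{width}
\end{equation}

If $c_a+w_i\leq z$, we grant the first offer. Hopeful choices do not change,
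so (D) still holds. Only $i$'s cautious choice can change, and only to this
offer. So $c_a$ is now at most $z$ and no other cautious load increases.
Offers granted earlier at $a$ have ceilings at least $z$, therefore (G) still
holds.

If $c_a+w_i>z$, we deny the second offer. By (\ref{width}), before the denial
\begin{equation*}
h_a-w_j\geq c_a-w_j>z-w_i-w_j\geq f.
\end{equation*}
Cautious choices do not change, so (G) still holds. Only $j$'s hopeful choice
can change, and only if it was this offer. So $h_a$ stays strictly above $f$
and no other hopeful load decreases. Offers denied earlier at $a$ have floors
at most $f$, therefore (D) still holds.

After finitely many steps no offer is pending. The two assignments then
coincide, with loads $s=c=h$. Let $(i,a,z)$ be agent $i$'s choice and $x$ any
post. The offer $(i,x,s_x+2w_i)$ has floor $s_x=h_x$, so by (D) it is not
denied: it is granted. As $s_a\leq z$ by (G), we get
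\begin{equation*}
v_i(a,s_a)\geq v_i(a,z)\geq v_i(x,s_x+2w_i),
\end{equation*}
which is (\ref{goal}).\smallskip

\noindent\textit{Statement }$ii)$ We build a chain where each agent can
displace a slightly heavier one, and the end of the chain acts on its start
with the opposite sign.

Increasing $\beta$ if necessary, we assume that $\gamma=\alpha+\beta-1$
satisfies $0<\gamma<1$. Pick $r$ with $1<r<1/\gamma$, then $k\geq 2$ so large
that
\begin{equation}
r^{k-1}-1>\gamma r^k\quad\text{and}\quad r^k-r^{k-1}>\gamma.  \label{large}
\end{equation}
The posts are $1,\ldots,k+1$. Each post has an \textit{anchor}, an agent of
weight $M=2r^k$ with utility $-z$ at this post and $-2W-z$ elsewhere. The
other agents are $j=0,\ldots,k$, with $w_j=r^j$. Each has a \textit{first}
and a \textit{second} post: these are $j$ and $j+1$ for $j\geq 1$, and they
are $k$ and $1$ for agent $0$. Agent $j$'s utility is $\tau_j-z$ at her first
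post, $-\eta z$ at her second, and $-2W-z$ elsewhere. We choose $\tau_j>0$
and $0<\eta<1$ below.

In an $(\alpha,\beta)$-competitive assignment each anchor is at its own post
and each $j$ is at one of her two posts. Set $\xi_j=0$ if $j$ is at her first
post and $\xi_j=1$ otherwise. Let $y_j$ be the load of her first post, not
counting herself and the anchor. Comparing her two posts gives
\begin{equation*}
\xi_j=1\Rightarrow\tau_j\leq M+y_j+\beta w_j,\qquad
\xi_j=0\Rightarrow\tau_j\geq M+y_j+(1-\alpha)w_j-\eta W.
\end{equation*}
(Thanks to the anchors, $M+y_j+\beta w_j$ and $M+y_j+(1-\alpha)w_j$ are in
$[w_j,W]$.) Given $0\leq p_j<q_j$ with $q_j-p_j>\gamma w_j$, we can choose
$\tau_j$ strictly between $M+p_j+\beta w_j$ and $M+q_j+(1-\alpha)w_j$. For
$\eta$ small enough we then have
\begin{equation}
y_j\leq p_j\Rightarrow\xi_j=0,\qquad y_j\geq q_j\Rightarrow\xi_j=1.
\label{forced}
\end{equation}
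The following values are admissible, by $\gamma r<1$ and (\ref{large}):
\begin{equation*}
\begin{array}{cccc}
 & j=0 & 1\leq j\leq k-1 & j=k \\
p_j & w_{k-1} & 0 & w_0 \\
q_j & w_k & w_{j-1} & w_{k-1}
\end{array}
\end{equation*}

For $1\leq j\leq k-1$ we have $y_j=w_{j-1}\xi_{j-1}$, so (\ref{forced}) gives
$\xi_0=\xi_1=\cdots=\xi_{k-1}$. If this common value is $1$, then
$y_k=w_{k-1}$, so $\xi_k=1$; hence $y_0=w_{k-1}$, which forces $\xi_0=0$. If
it is $0$, then $y_k=w_0$, so $\xi_k=0$; hence $y_0=w_k$, which forces
$\xi_0=1$. Both cases are contradictory. $\blacksquare$\smallskip

The existence proof uses neither continuity nor strict monotonicity. With
integer weights we can let the floors range over $\{0,\ldots,W\}$, and the
procedure stops after at most $nm(W+1)$ steps.

To compare with \cite{BM}, read the utilities as cardinal and set
\begin{equation*}
\delta_i=\max_{a,z}\{u_i(a,z)-u_i(a,z+w_i)\}.
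\end{equation*}
This is the most that agent $i$ can lose when a copy of herself joins her
post.\smallskip

\textbf{Corollary} \textit{Every problem has an assignment, with utilities
$(U_i)_{i\in N}$, such that:}

\noindent $i)$ \textit{it is top-$\frac{1}{m}$-fair up to one's own weight:
$i\in S_a$ implies $a\in B_i$ and $s_a\leq\lambda_{ia}+w_i$;}

\noindent $ii)$ \textit{it is a $\delta_i$-Nash equilibrium and is
$2\delta_i$-competitive: for all $i$ and $x$,}
\begin{equation*}
U_i\geq u_i(x,s_x+w_i)-\delta_i\geq u_i(x,s_x)-2\delta_i;
\end{equation*}

\noindent $iii)$ \textit{no assignment gives every agent $i$ strictly more
than $U_i+2\delta_i$.}\smallskip

\textbf{Proof} Take a $(1,1)$-competitive assignment and $i\in S_a$. Apply
(\ref{room}) to the loads created by the agents other than $i$. If the post
$x$ so obtained is $a$, then $s_a\leq\lambda_{ia}$. Otherwise
$u_i(a,s_a-w_i)\geq u_i(x,s_x+w_i)\geq g_i$. Either way $i)$ holds. Statement
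$ii)$ follows from $U_i\geq u_i(a,s_a-w_i)-\delta_i$ and the definition of
$\delta_i$. Finally any assignment, with loads $t$, occupies a post $b$ where
$t_b\geq s_b$. An agent $i$ that it places there gets
$u_i(b,t_b)\leq u_i(b,s_b)\leq U_i+2\delta_i$. $\blacksquare$

\section{exact top-fairness and exact efficiency}

The canonical guarantee is always feasible, so we may want to meet it with no
error at all.\smallskip

\textbf{Theorem 2} \textit{Fix a problem $(A,N,u,w)$.}

\noindent $i)$ \textit{Some top-$\frac{1}{m}$-fair assignment is
$(0,C)$-competitive, where $C=15+4\lceil\log_2m\rceil$.}

\noindent $ii)$ \textit{Some top-$\frac{1}{m}$-fair assignment satisfies
$u_i(a,s_a)\geq u_i(x,s_x+\overline{w})$ for all $a,x\in A$ and
$i\in S_a$.}\smallskip

The proof is in the Appendix. In statement $ii)$ no smaller multiple of
$\overline{w}$ will do: take two posts and three agents of weight one with
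utility $-z$.

Exact efficiency is another matter. Even with bounded weights it can require
an error proportional to the whole population.\smallskip

\textbf{Proposition 1} \textit{For each $t\geq 0$ there is a problem with
weights in $\{2,3\}$ where any assignment satisfying}
\begin{equation}
u_i(a,s_a)\geq u_i(x,s_x+t)\quad\text{for all }a,x\in A\text{ and }i\in S_a
\label{tol}
\end{equation}
\textit{is strictly worse, for every agent, than some other
assignment.}\smallskip

\textbf{Proof} Pick an integer $r\geq t+3$. The posts are $b,a_1,\ldots,a_r$.
There are $r$ groups, each with one heavy agent of weight $3$ and two light
agents of weight $2$, so $W=7r$. In group $k$ the utilities are
\begin{equation*}
\begin{array}{cccc}
 & a_k & b & \text{other posts} \\
\text{heavy} & -z/W & 3r+1-z & -2W-z \\
\text{light} & 4-z & \psi(z) & -2W-z
\end{array}
\end{equation*}
where $\psi$ is continuous and strictly decreasing, with $\psi(4r-1)=3$,
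$\psi(4r)=-\frac14$ and $\psi(W)=-\frac12$.

Under (\ref{tol}) group $k$ uses only $a_k$ and $b$. If $s_b\leq 3r+2$, then
$\psi(s_b+t)\geq 3$, so all light agents must be at $b$ and $s_b\geq 4r$, a
contradiction. Hence $s_b>3r+2$, and each heavy agent must be at her post
$a_k$. A light agent at $a_k$ would then get at most $-1$, so all light
agents are at $b$. Heavy agents get $-3/W$ and light agents $-\frac14$. If
instead we send the heavy agents to $b$ and the light ones to their posts
$a_k$, they get $1$ and $0$ respectively. $\blacksquare$

\section{competitive fractional assignments under weighted congestion}

Utilities are now cardinal. A profile $\sigma\in\mathbb{R}_+^A$ is
\textit{competitive} if $\sigma_a=\sum_iw_i\pi_{ia}$ for some non negative
matrix $\Pi=[\pi_{ia}]$ with rows summing to one, such that $\pi_{ia}>0$ only
if $i$ \textit{demands} $a$, that is
\begin{equation*}
u_i(a,\sigma_a)=U_i^c,\quad\text{where }U_i^c=\max_{x\in A}u_i(x,\sigma_x).
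\end{equation*}
Every problem has such a profile, by Kakutani's theorem (\cite{BM},
subsection 8.3). Set $\Delta_i=\max_{a,z}\{u_i(a,z)-u_i(a,z+\overline{w})\}$.
\smallskip

\textbf{Theorem 3} \textit{Every competitive profile $\sigma$ is the expected
load of a lottery over assignments where each agent is at a post she demands,
and $|s_a-\sigma_a|<\overline{w}$ for all $a$. At each of these assignments,
with utilities $(U_i)_{i\in N}$:}

\noindent $i)$ \textit{$i\in S_a$ implies $a\in B_i$ and
$s_a<\lambda_{ia}+\overline{w}$;}

\noindent $ii)$ \textit{$|U_i-U_i^c|\leq\Delta_i$, so $i$'s utility varies by
at most $2\Delta_i$ across the lottery;}

\noindent $iii)$ \textit{$U_i\geq u_i(x,s_x)-2\Delta_i$ for all $i$ and $x$;}

\noindent $iv)$ \textit{no assignment gives every agent $i$ strictly more
than $U_i+2\Delta_i$.}\smallskip

\textbf{Proof} Label the agents so that $w_1\geq\cdots\geq w_n$, and set
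$w_{n+1}=0$. Consider the non negative matrices $X$ with rows summing to one,
vanishing wherever $\Pi$ does, and such that for all $a$ and $k$
\begin{equation*}
\Big\lfloor\sum_{i\leq k}\pi_{ia}\Big\rfloor\leq\sum_{i\leq k}X_{ia}\leq
\Big\lceil\sum_{i\leq k}\pi_{ia}\Big\rceil.
\end{equation*}
These are integer bounds on sums over two laminar families of sets of
entries: rows and singletons on one hand, initial segments of columns on the
other. Any matrix meeting such bounds is a convex combination of integer
matrices meeting them (\cite{BCKM}, Theorem 1). Applied to $\Pi$, this gives
the lottery. For each of its matrices $X$,
\begin{equation*}
s_a-\sigma_a=\sum_{k=1}^n(w_k-w_{k+1})\sum_{i\leq k}(X_{ia}-\pi_{ia}).
\end{equation*}
Each inner sum is less than one in absolute value, so
$|s_a-\sigma_a|<\overline{w}$.

By (\ref{prefix}) we have $\sum_{x\in B_i}\lambda_{ix}\geq W$, so
$\sigma_x\leq\lambda_{ix}$ for some $x\in B_i$, and $U_i^c\geq g_i$. If $i$
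demands $a$, it follows that $a\in B_i$ and $\sigma_a\leq\lambda_{ia}$, which
gives $i)$. Statements $ii)$ and $iii)$ follow from
$|u_i(x,s_x)-u_i(x,\sigma_x)|\leq\Delta_i$. Statement $iv)$ follows from
$iii)$ as in the Corollary. $\blacksquare$\smallskip

Rounding within the competitive demands cannot deliver the individual bounds
of section 3.\smallskip

\textbf{Example 1:} \textit{Two posts and four agents.} Three agents have
weight one. The first prefers post $a$ whatever the loads, the second
likewise prefers $b$, and the third has utility $-z$ at both. The fourth has
weight $\varepsilon<1$, and utility $\frac12-z$ at $a$ and $-z$ at $b$.

A competitive profile has $\sigma_a=\sigma_b$: otherwise the third agent
would demand only the less loaded post, and make it the more loaded one. So
the fourth agent demands only $a$, and the third joins her with probability
$\frac{1-\varepsilon}{2}$. In that event the loads are $(2+\varepsilon,1)$
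and the fourth agent's envy exceeds $\frac12$, although
$\delta_4=\varepsilon$.

\section{concluding comments}

\paragraph{main results}

Unequal weights double the allowance that an agent needs before she accepts
her post. Once her weight is enough when all weights are equal (\cite{Mil}).
Twice her weight is enough in general, and no smaller multiple is
(Theorem 1). The canonical guarantee can be met exactly with a larger
allowance (Theorem 2). Competitive lotteries are accurate to the largest
weight, but not to one's own (Theorem 3 and Example 1).

\paragraph{two open questions}

1) Is there always a top-$\frac{1}{m}$-fair assignment that is
$(0,2)$-competitive, or at least $(0,C)$-competitive for an absolute constant
$C$? Our results place the best factor between $2$ and $O(\log m)$.\smallskip

2) Is there always an efficient $(1,1)$-competitive assignment?
Proposition 1 is stated for $\alpha=0$ and does not settle this.

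\section{appendix}

In both proofs the offers $(i,a,z)$ lie in agent $i$'s prefix, and she ranks
them by $u_i(a,z)$ with ties broken once and for all. Note that by
(\ref{prefix}), at a top-$\frac{1}{m}$-fair assignment with $i\in S_a$,
\begin{equation}
x\notin B_i\ \text{ or }\ z\geq\lambda_{ix}\quad\Longrightarrow\quad
u_i(x,z)\leq g_i\leq u_i(a,s_a).  \label{outside}
\end{equation}

\subsection{proof of Theorem 2, statement $i)$}

We add to the procedure of section 3 some reserve offers that protect the
guarantee. They can bring it to a halt, and we then restart it by raising
some floors. Each agent's floors are raised only $O(\log m)$ times.\smallskip

\textbf{step 1: the procedure.} Set $L=\lceil\log_2(8m)\rceil$, so that
$C=4L+3$. The \textit{ordinary} offers are the triples $(i,a,z)$ with
$a\in B_i$ and $z=\min\{w_S+Cw_i,\lambda_{ia}\}$ for some $S\subseteq N$. For
each $a\in B_i$ there is also a \textit{reserve} offer, an additional copy of
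$(i,a,\lambda_{ia})$. Each agent ranks her reserve offers last, which is
compatible with $u_i$ by (\ref{prefix}). The ceiling of an offer is $z$. The
floor of an ordinary offer is $z-\kappa_iw_i$, where $\kappa_i$ starts at
$C-1$, never increases, and is always at least $2$ (see step 3).

All offers are initially pending. An agent's cautious choice is her best
granted offer; if she has none she is \textit{unplaced}. Her hopeful choice
is the best among her granted offers and her pending \textit{ordinary}
offers, if there are any. Write $c$ and $h$ for the resulting loads, and $V$
for the total weight of unplaced agents. Then
$W-V=\sum_ac_a\leq\sum_ah_a\leq W$. Let $G_a$ be the smallest of $h_a$ and
the floors of the pending ordinary offers at $a$, and set
\begin{equation*}
\Phi=W-\sum_{a\in A}G_a\geq 0.
\end{equation*}
Three moves are allowed.

\begin{itemize}
\item[(M1)] If $(i,a,z)$ has the highest ceiling among all pending offers at
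$a$, and $c_a+w_i\leq z$, grant it. Then deny all of $i$'s pending reserve
offers.

\item[(M2)] If a pending ordinary offer $(j,a,z)$ has floor $G_a$, and
$h_a-w_j\geq G_a$, deny it.

\item[(M3)] If a pending reserve offer $(i,a,\lambda_{ia})$ satisfies
$\lambda_{ia}-w_i<G_a$, deny it.
\end{itemize}

These moves preserve property (G), as in section 3. Only unplaced agents have
pending reserve offers. Granting an ordinary offer does not affect $h$.
Granting a reserve offer changes its owner's hopeful choice only if she had
none. So (M1) and (M3) lower no hopeful load, while (M2) can lower only
$h_a$, and not below $G_a$. Therefore \textit{no $G_a$ ever decreases}, under
these moves or when some $\kappa_j$ is lowered. In particular, as
$\kappa_j<C$,
\begin{equation}
z-Cw_j<G_a\quad\text{for each denied ordinary offer }(j,a,z).  \label{denied}
\end{equation}

\textbf{step 2: when no move is possible.} We claim that in such a state
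\begin{equation}
V\leq\Phi/2,\quad\text{and }w_j<\Phi\text{ if }j\text{ has a pending ordinary offer.}
\label{halt}
\end{equation}

At each post $a$ with pending offers select one with the highest ceiling
$R_a$, and let $\omega_a$ be its owner's weight. Since (M1) does not apply,
$c_a>R_a-\omega_a$. Let $A_1$ be the set of posts where the selected offer is
ordinary. There are three cases.

\begin{itemize}
\item If $a\in A_1$, then $G_a\leq R_a-2\omega_a$, so $c_a-G_a>\omega_a$.

\item If the selected offer is a reserve, then $G_a\leq R_a-\omega_a$ because
(M3) does not apply, so $c_a>G_a$. Its owner is unplaced, so
$\omega_a\leq V$.

\item If nothing is pending at $a$, then $c_a\geq h_a\geq G_a$, as in
section 3.
\end{itemize}

So all the terms $c_a-G_a$ are non negative, and
\begin{equation}
\Phi=V+\sum_{a\in A}(c_a-G_a)\geq V+\sum_{a\in A_1}\omega_a.  \label{phi}
\end{equation}

Suppose $V>0$ and let $i$ be a heaviest unplaced agent. For $x\in B_i$ set
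$e_x=\lambda_{ix}-w_i-c_x$. By (\ref{prefix}),
$\sum_{x\in B_i}e_x\geq V-w_i\geq 0$, so the set
$E=\{x\in B_i:e_x\geq 0\}$ is not empty. If $i$'s reserve offer at $x$ is
denied, this was done by (M3), and $e_x<G_x-c_x\leq 0$. If it is pending,
then $\lambda_{ix}\leq R_x$ and $e_x<\omega_x-w_i$; moreover
$\omega_x\leq w_i$ when $x\notin A_1$, by the choice of $i$. Therefore
$E\subseteq A_1$ and
\begin{equation*}
V-w_i\leq\sum_{x\in E}e_x<\sum_{x\in E}(\omega_x-w_i)
\leq\sum_{x\in A_1}\omega_x-w_i.
\end{equation*}
Together with (\ref{phi}) this gives $V\leq\Phi/2$.

Next, (\ref{phi}) and the three cases show that $c_a-G_a$ and $\omega_a$ are
both at most $\Phi$. If $(j,a,z)$ is a pending ordinary offer, then
\begin{equation*}
2w_j\leq z-G_a\leq R_a-G_a<(c_a-G_a)+\omega_a\leq 2\Phi.
\end{equation*}
This proves (\ref{halt}).\smallskip

\textbf{step 3: restarting.} A \textit{stage} consists of making moves until
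none is possible. Run stage $0$, choose $\varphi_0>0$ at least as large as
the resulting $\Phi$, and set $\varphi_t=2^{-t}\varphi_0$. Between stages $t$
and $t+1$, lower $\kappa_j$ by $4$ for each agent $j$ such that
\begin{equation*}
w_j<\varphi_t\leq 8mw_j.
\end{equation*}
This happens at most $L$ times to each agent, so $\kappa_j\geq C-1-4L=2$
throughout.

We show by induction that $\Phi\leq\varphi_t$ at the end of stage $t$.
Unprimed and primed symbols refer to the ends of stages $t$ and $t+1$. We
claim that for each post $a$
\begin{equation}
h_a'-G_a'\leq\frac{\varphi_t}{8m}+\frac{G_a'-G_a}{4}.  \label{gap}
\end{equation}
This is clear if $h_a'=G_a'$. Otherwise $G_a'$ is the floor of a pending
ordinary offer to some agent $j$, and $h_a'-G_a'<w_j$ because (M2) does not
apply. This offer was already pending at the end of stage $t$, with a floor
at least $G_a$, so $w_j<\varphi_t$ by (\ref{halt}). Either
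$w_j<\varphi_t/(8m)$, or the floor has since risen by $4w_j$ and
$G_a'-G_a\geq 4w_j$. In both cases (\ref{gap}) holds.

Summing (\ref{gap}) over $A$, and using (\ref{halt}) and
$\Phi\leq\varphi_t$, we get
\begin{equation*}
\frac{\Phi'}{2}\leq\Phi'-V'\leq\sum_{a\in A}(h_a'-G_a')
\leq\frac{\varphi_t}{8}+\frac{\varphi_t-\Phi'}{4}.
\end{equation*}
Hence $\Phi'\leq\varphi_t/2$, as desired.\smallskip

\textbf{step 4: conclusion.} Stop after a stage $t$ such that
$\varphi_t\leq\min_iw_i$. By (\ref{halt}) no agent is unplaced and no
ordinary offer is pending, so no offer at all is pending. Cautious and
hopeful choices define the same assignment, with loads $s_a=c_a=h_a\geq G_a$.
If $i$ chooses $(i,a,z)$, then $s_a\leq z\leq\lambda_{ia}$ by (G), so the
assignment is top-$\frac{1}{m}$-fair.

Fix a post $x$. In view of (\ref{outside}) we can assume $x\in B_i$ and
$s_x+Cw_i<\lambda_{ix}$. Then $(i,x,s_x+Cw_i)$ is an ordinary offer. By
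(\ref{denied}) it is not denied, so it is granted, and
$u_i(a,s_a)\geq u_i(a,z)\geq u_i(x,s_x+Cw_i)$. $\blacksquare$

\subsection{proof of Theorem 2, statement $ii)$}

The offers are now the triples $(i,a,z)$ with $a\in B_i$ and ceiling
$z=\min\{w_S+\overline{w},\lambda_{ia}\}$ for some $S\subseteq N$. Initially
all are available. Each agent chooses her best available offer, if she has
one, and we write $d$ for the resulting loads.

As long as some post $a$ has an available offer with a ceiling strictly below
$d_a$, delete an available offer with the lowest ceiling at $a$. This lowers
$d_a$ by at most $\overline{w}$ and lowers no other load. Deletions at each
post occur in increasing order of ceilings. So at all times the ceiling of a
deleted offer at $a$ is strictly below $d_a+\overline{w}$, and is at most any
available ceiling at $a$. When we stop, all available ceilings at $a$ are at
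least $d_a$.

Let $N_0$ be the set of agents left with no offer, of total weight
$V=W-\sum_ad_a$. For $i\in N_0$ set $\mu_{ia}=\lambda_{ia}-d_a$ and
$B_i'=\{a\in B_i:\mu_{ia}\geq w_i\}$. This set is not empty by (\ref{room}),
and (\ref{prefix}) gives
\begin{equation*}
\sum_{a\in B_i'}(\mu_{ia}-w_i)\geq V-w_i.
\end{equation*}
Lower these caps until equality holds, and apply Proposition 2 of \cite{BM}
to $N_0$ (the case $|N_0|\leq 1$ is trivial). We obtain a complete
assignment, with loads $s\geq d$, where $s_a\leq\lambda_{ia}$ for each
$i\in N_0$ sent to $a$.

Such a $\lambda_{ia}$ is the ceiling of a deleted offer. Therefore at every
post $a$ the load $s_a$ is still at most every available ceiling. It follows
that the assignment is top-$\frac{1}{m}$-fair, and that each agent likes her
allocation at least as much as any of her available offers.

Fix $i\in S_a$ and a post $x$. By (\ref{outside}) we can assume $x\in B_i$
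and $s_x+\overline{w}<\lambda_{ix}$. Then $(i,x,s_x+\overline{w})$ is an
offer, and it is available because its ceiling is at least
$d_x+\overline{w}$. Hence $u_i(a,s_a)\geq u_i(x,s_x+\overline{w})$.
$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AS} Y. Azrieli and E. Shmaya, Lipschitz games, \textit{Mathematics
of Operations Research} 38 (2013).

\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems,
\textit{Discrete Applied Mathematics} 3 (1981).

\bibitem{BM} A. Bogomolnaia and H. Moulin, Fair congested assignment problem,
arXiv:2301.12163. Published as Fair congested assignment, \textit{Mathematics
of Operations Research} (2025), doi:10.1287/moor.2024.0581.

\bibitem{BCKM} E. Budish, Y.-K. Che, F. Kojima and P. Milgrom, Designing
random allocation mechanisms: theory and applications, \textit{American
Economic Review} 103 (2013).

\bibitem{CGW} J. Chen, J. Guo and Y. Wen, Assignments for congestion-averse
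agents: seeking competitive and envy-free solutions, \textit{Advances in
Neural Information Processing Systems} 38 (2025).

\bibitem{CGGPW} G. Christodoulou, M. Gairing, Y. Giannakopoulos, D.
Po\c{c}as and C. Waldmann, Existence and complexity of approximate equilibria
in weighted congestion games, \textit{Mathematics of Operations Research} 48
(2023).

\bibitem{DP} C. Daskalakis and C. Papadimitriou, Approximate Nash equilibria
in anonymous games, \textit{Journal of Economic Theory} 156 (2015).

\bibitem{DGI} B. Dean, M. Goemans and N. Immorlica, The unsplittable stable
marriage problem, \textit{IFIP International Conference on Theoretical
Computer Science} (2006).

\bibitem{HM} J. Hatfield and P. Milgrom, Matching with contracts,
\textit{American Economic Review} 95 (2005).

\bibitem{KC} A. Kelso and V. Crawford, Job matching, coalition formation, and
gross substitutes, \textit{Econometrica} 50 (1982).

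\bibitem{KLW} H. Konishi, M. Le Breton and S. Weber, Equilibria in a model
with partial rivalry, \textit{Journal of Economic Theory} 72 (1997).

\bibitem{Mil} I. Milchtaich, Congestion games with player-specific payoff
functions, \textit{Games and Economic Behavior} 13 (1996).

\bibitem{PTZ} W. Phan, R. Tierney and Y. Zhou, Crowding in school choice,
\textit{American Economic Review} 114 (2024).

\bibitem{ST} D. Shmoys and \'{E}. Tardos, An approximation algorithm for the
generalized assignment problem, \textit{Mathematical Programming} 62 (1993).

\bibitem{SSZ} G. Siialov, A. Suzdaltsev and I. Zhukov, Congestion games with
resource-dependent weights and weight-scaled payoff functions,
arXiv:2612.37137 (2026).

\end{thebibliography}

\end{document}
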